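\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vdm}{\operatorname{Vdm}}

\begin{document}

\title{Coulomb gas ensembles and the energy of one pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedenmalm and Makarov that the
marginals of a planar Coulomb gas converge to products of the equilibrium
measure. The sub-mean value inequality bounds the mean energy of one pair of
electrons, and the series for $-\log(1-t)$ turns this bound into independence
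of the pair. The limit of the free energy and the uniqueness of the
equilibrium measure come out of the same computation. No smoothing of the
equilibrium measure, Fekete points, tail estimates or de Finetti theorem are
needed. We also deduce from Jensen's formula, without regularity theory for
the obstacle problem, that the limiting density on the droplet is the
Laplacian of the confining potential.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Plan of the paper}
Hedenmalm and Makarov \cite{HM}, adapting Johansson's work on the line
\cite{J}, proved that any fixed number of electrons in a large planar Coulomb
gas become independent, each distributed according to the equilibrium measure
$\sigma$. In Section \ref{sec-statement} we state this theorem and its
companion on the free energy, under a slightly weaker continuity hypothesis.

The proof, in Section \ref{sec-proof}, concerns the law of a single pair of
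electrons. Any limit of these laws has energy at most $\gamma$, the energy of
$\sigma$. On the other hand, its energy is the energy of its marginal, which is
at least $\gamma$, plus a sum of nonnegative covariances, one for each monomial
on the Riemann sphere. So all the covariances vanish, and the limit is
$\sigma\otimes\sigma$.

Section \ref{sec-density} is not needed for the convergence. There we recover
the description of the limit given in \cite{HM}: the density of $\sigma$, and
the relation of its support to an obstacle problem. We do not discuss the parts
of \cite{HM} on local droplets and Laplacian growth.

\subsection{Comments on earlier proofs}
The proof in \cite{HM} smooths $\sigma$ and controls the resulting change of
energy, bounds the probability of configurations of high energy, counts distant
electrons, and appeals to the asymptotics of Fekete points.

The most economical alternatives known to us are the following. Kiessling and
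Spohn \cite{KS} bound the mean pair energy, as we do, but through regular
approximations of $\sigma$; they go on to prove tightness and apply
de Finetti's theorem. Garc\'\i a-Zelada \cite{GZ}, building on work of Dupuis,
Laschos and Ramanan, uses approximations of finite entropy, a truncated kernel,
and tightness of the laws of the empirical measures. Bloom, Levenberg and
Wielonsky \cite{BLW} combine Fekete points with Bernstein--Markov inequalities.
Each of these proofs identifies the limit through the uniqueness of the energy
minimizer, which is a separate theorem.

Here $\sigma$ is never approximated, and the only limits of measures are taken
on the sphere and its square. The reason is that uniqueness, if proved for pair
measures of positive type instead of product measures, already contains the
asymptotic independence, and in this form it is a direct computation
(Lemma \ref{lem-pair}). The earlier methods give more in other directions,
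namely general kernels or exponential bounds. We obtain no rate of convergence.

\subsection{Sources of the ideas}
Passing to the sphere to avoid tightness estimates is taken from Hardy
\cite{Ha}. Expanding a kernel on the sphere in powers of the inner product goes
back to Schoenberg \cite{Sch}. Cotar, Friesecke and Pass \cite{CFP} split a pair
energy into a mean field term and a variance, using de Finetti's theorem and the
Fourier transform; see also \cite{Pe}. Lemma \ref{lem-pair} is an elementary
counterpart of their identity. Lemma \ref{lem-free} is the simplest case of the
Bernstein--Markov method \cite{BLW}, with a sample from $\sigma$ in place of
Fekete points; Ameur \cite{Am} applies the sub-mean value inequality to the gas
in a related way. Lemma \ref{lem-mean} is Gibbs' inequality, used as in
\cite{KS}. The variation in Subsection \ref{sub-support} is Frostman's (see
\cite{ST}), and the step from two electrons to $k$ is standard \cite{Sz}.

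The first half of the proof of Theorem \ref{thm-density} is a case of a lemma
of de la Vall\'ee Poussin and Grishin; see \cite{So}. The second half is a
direct proof, for nonnegative functions, of the known fact that an integrable
Laplacian vanishes almost everywhere on the zero set of the function; see
\cite{APR}.

\section{The limit of the Coulomb gas}\label{sec-statement}

\subsection{The ensemble}
Throughout, $Q:\C\to\R\cup\{+\infty\}$ is lower semicontinuous, finite on a set
of positive area, and such that $Q(z)-\log|z|^2\to+\infty$ as $|z|\to\infty$.
Fix $\beta>0$ and positive numbers $m=m_n=n+o(n)$. With
$\Vdm(z)=\prod_{i<j}(z_j-z_i)$, the law of the $n$ electrons is the probability
measure
\[
\diff\Pi_n(z)=\frac1{Z_n}\,|\Vdm(z)|^\beta\,
\e^{-\frac{\beta m}{2}\sum_jQ(z_j)}\,\diff\vol_{2n}(z),\qquad z\in\C^n .
\]
We write $\E$ for the expectation under $\Pi_n$, and $\Pi_n^{(k)}$ for the law
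of $(z_1,\dots,z_k)$.

\subsection{Energy and equilibrium}
For a Borel probability measure $\nu$ on $\C$, put
\[
I[\nu]=\int L\,\diff(\nu\otimes\nu),\qquad
L(z,w)=\log\frac1{|z-w|^2}+Q(z)+Q(w),
\]
and let $\gamma=\inf_\nu I[\nu]$. Frostman's theorem says that $\gamma$ is
finite and attained by exactly one measure $\sigma$, and that the support $S$ of
$\sigma$, the \emph{droplet}, is compact. These facts will be proved along the
way.

\subsection{The theorem of Hedenmalm and Makarov}

\begin{thm}\label{thm-main}
Suppose that $Q$ is continuous at each point of $S$, and that
\begin{equation}\label{eq-growth}
Q(z)\ge(1+\delta)\log(1+|z|^2)-C,\qquad z\in\C,
\end{equation}
for some constants $\delta>0$ and $C$. Then, as $n\to\infty$:

\noindent{\rm(a)} for every $k\ge1$, we have
$\Pi_n^{(k)}\to\sigma^{\otimes k}$ against bounded continuous functions on
$\C^k$;

\noindent{\rm(b)} $\dfrac{\log Z_n}{n(n-1)}\to-\dfrac\beta4\,\gamma$.
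\end{thm}

Parts (a) and (b) are Theorems 2.9 and 2.11 of \cite{HM}, where $Q$ is required
to be bounded and continuous on a whole neighborhood of $S$. The case
$n/m\to t\in(0,\infty)$ is the same statement for $Q/t$ and $tm$.

\section{Proof of the limit theorem}\label{sec-proof}

\subsection{The kernel on the sphere}
Let $X=\C\cup\{\infty\}$, and put
\[
V(z)=Q(z)-\log(1+|z|^2),\qquad V(\infty)=+\infty .
\]
This function is lower semicontinuous on the compact space $X$. Adding a
constant to $Q$ affects none of our assertions, so we assume that $V\ge0$.
Stereographic projection $x$ of $X$ onto the unit sphere of $\R^3$ satisfies
\[
\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}=1-\kappa(z,w),\qquad
\kappa(z,w):=\frac{1+x(z)\cdot x(w)}2\in[0,1].
\]
Therefore
\begin{equation}\label{eq-series}
L(z,w)=V(z)+V(w)+\sum_{q=1}^\infty\frac{\kappa(z,w)^q}{q}.
\end{equation}
This extends $L$ to a nonnegative lower semicontinuous function on $X^2$. Hence
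$I$ attains its minimum over the weak-star compact set of probability measures
on $X$. The minimum is finite, as we see from normalized area on a bounded set
of positive area where $Q$ is bounded. Measures of finite energy do not charge
$\infty$, so the minimum is $\gamma$.

\subsection{Pair measures of positive type}

\begin{defn}
A symmetric probability measure $P$ on $X^2$ is of \emph{positive type} if
$\int f\otimes f\,\diff P\ge0$ for every continuous $f:X\to\R$.
\end{defn}

\begin{lem}\label{lem-pair}
The minimizer $\sigma$ of $I$ is unique, and $\sigma\otimes\sigma$ is the only
measure $P$ of positive type with $\int L\,\diff P\le\gamma$.
\end{lem}

\begin{proof}
Let $P$ be such a measure and $\nu$ its marginal, and write
$\nu(f)=\int f\diff\nu$. The symmetric bilinear form
\[
B(f,g)=\int f\otimes g\,\diff(P-\nu\otimes\nu)
=\int\big(f-\nu(f)\big)\otimes\big(g-\nu(g)\big)\,\diff P
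\]
is positive semidefinite. By the multinomial theorem,
$\kappa^q=\sum_{|\alpha|\le q}c_{q,\alpha}\,x^\alpha\otimes x^\alpha$, where the
$x^\alpha$ are the monomials in the three coordinates of $x$ and all
$c_{q,\alpha}>0$. Integrating the nonnegative series \eqref{eq-series} term by
term, we get
\[
\gamma\ \ge\ \int L\,\diff P\ =\ I[\nu]+\sum_{q\ge1}\sum_{|\alpha|\le q}
\frac{c_{q,\alpha}}q\,B(x^\alpha,x^\alpha).
\]
As $I[\nu]\ge\gamma$, it follows that $\nu$ is a minimizer and that every
$B(x^\alpha,x^\alpha)$ is zero. By Cauchy--Schwarz, every
$B(x^\alpha,x^{\alpha'})$ is zero, and by Stone--Weierstrass, $P=\nu\otimes\nu$.

If $\sigma_1,\sigma_2$ are minimizers, this applies to
$P=\frac12(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)$ and gives
$0=B(f,f)=\frac14(\sigma_1(f)-\sigma_2(f))^2$ for all $f$. Thus
$\sigma_1=\sigma_2$.
\end{proof}

\subsection{Compactness of the droplet}\label{sub-support}
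The function $u(z)=\int L(z,w)\diff\sigma(w)-\gamma$ is lower semicontinuous on
$X$, and $\int u\,\diff\sigma=0$. If $\tau$ is a probability measure with
$I[\tau]<\infty$, then expanding $I[(1-s)\sigma+s\tau]\ge\gamma$ and letting
$s\downarrow0$ gives
\begin{equation}\label{eq-variation}
\int u\,\diff\tau\ge0 .
\end{equation}
So $\sigma\{u<0\}=0$, for otherwise we could take for $\tau$ the normalized
restriction of $\sigma$ to this set. Hence $u=0$ holds $\sigma$-a.e., and by
semicontinuity
\begin{equation}\label{eq-onS}
u\le0\quad\text{on }S .
\end{equation}
Since $V\le u+\gamma$, the set $S$ is a compact subset of $\C$ on which $Q$ is
bounded.

\subsection{The mean energy of a pair}
For the rest of this section the hypotheses of Theorem \ref{thm-main} are in
force. By \eqref{eq-growth}, after adding a further constant to $Q$ we have
$Q\ge(1+\delta)\log(1+|z|^2)$ and $\int\e^{-Q}\diff\vol_2\le1$. With
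$K=1+1/\delta$ we then have $0\le Q\le KV$, and so
\begin{equation}\label{eq-QL}
0\le Q(z)+Q(w)\le K\,L(z,w).
\end{equation}
Put $N=\beta n(n-1)/4$ and $F_n=-N^{-1}\log Z_n$. Part (b) of the theorem says
that $F_n\to\gamma$.

\begin{lem}\label{lem-mean}
There are numbers $\varepsilon_n\to0$ such that, for large $n$, we have
$0<Z_n<\infty$ and
\[
(1-\varepsilon_n)\int L\,\diff\Pi_n^{(2)}\le F_n .
\]
\end{lem}

\begin{proof}
The measure $\diff\lambda=\e^{-\sum_jQ(z_j)}\diff\vol_{2n}$ has mass in
$(0,1]$. Let $H\ge0$ be the average of $L(z_i,z_j)$ over the pairs $i\ne j$, so
that $\sum_jQ(z_j)\le KnH/2$ by \eqref{eq-QL}. The density of the unnormalized
measure $Z_n\Pi_n$ with respect to $\lambda$ is, $\lambda$-a.e.,
\[
\exp\Big\{-NH+\frac\beta2\Big(n-1-m+\frac2\beta\Big)\sum_jQ(z_j)\Big\}
\le\e^{-N(1-\varepsilon_n)H},
\]
where $\varepsilon_n=K|n-1-m+2/\beta|/(n-1)\to0$. In particular $0<Z_n\le1$ once
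$\varepsilon_n<1$. For $\rho=\diff\Pi_n/\diff\lambda$, the inequality
$\rho-1\le\rho\log\rho$ now gives
\[
0\le\int\rho\log\rho\,\diff\lambda\le N\big(F_n-(1-\varepsilon_n)\E H\big).
\]
By symmetry, $\E H=\int L\,\diff\Pi_n^{(2)}$.
\end{proof}

\begin{lem}\label{lem-free}
We have $\limsup F_n\le\gamma$.
\end{lem}

\begin{proof}
Let $\eta>0$. As $Q$ is continuous at each point of the compact set $S$, there
is an $r>0$ such that $Q(w)\le Q(a)+\eta$ whenever $a\in S$ and $|w-a|\le r$.
Given $a=(a_1,\dots,a_n)\in S^n$, restrict the integral for $Z_n$ to the
polydisk $|z_j-a_j|\le r$. The function $|\Vdm|^\beta$ is subharmonic in each
variable, so the sub-mean value inequality gives
\[
Z_n\ge(\pi r^2)^n\,|\Vdm(a)|^\beta\,
\e^{-\frac{\beta m}2\sum_j(Q(a_j)+\eta)} .
\]
Take logarithms and integrate in $a$ against $\sigma^{\otimes n}$. Since
$\int\beta\log|\Vdm|\,\diff\sigma^{\otimes n}=-N(\gamma-2\sigma(Q))$, which is
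finite, we obtain
\[
F_n\le\gamma-2\sigma(Q)+\frac{2m}{n-1}\big(\sigma(Q)+\eta\big)
-\frac{4\log(\pi r^2)}{\beta(n-1)} .
\]
The right-hand side tends to $\gamma+2\eta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}
For continuous $f:X\to\R$, write $\mu_n(f)=\frac1n\sum_jf(z_j)$. For fixed $k$,
all but a fraction $O(1/n)$ of the $k$-tuples of indices have distinct entries,
so
\begin{equation}\label{eq-moments}
\int f_1\otimes\dots\otimes f_k\,\diff\Pi_n^{(k)}
=\E\big[\mu_n(f_1)\cdots\mu_n(f_k)\big]+O(1/n).
\end{equation}

Let $P$ be a weak-star limit point of $\Pi_n^{(2)}$ on the compact space $X^2$.
By \eqref{eq-moments} with $k=2$ and $f_1=f_2$, it is of positive type. By
Lemmas \ref{lem-mean} and \ref{lem-free} and the lower semicontinuity of $L$, it
has $\int L\,\diff P\le\gamma$. Lemma \ref{lem-pair} gives
$P=\sigma\otimes\sigma$, and hence $\Pi_n^{(2)}\to\sigma\otimes\sigma$. Using
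semicontinuity again,
\[
\gamma\le\liminf\int L\,\diff\Pi_n^{(2)}\le\liminf F_n\le\limsup F_n\le\gamma,
\]
which proves (b).

Next, \eqref{eq-moments} with $k=2$ and $f_1=f_2=f-\sigma(f)$ shows that the
uniformly bounded random variables $\mu_n(f)$ tend to $\sigma(f)$ in mean square.
So for any $k$ the right-hand side of \eqref{eq-moments} tends to
$\sigma(f_1)\cdots\sigma(f_k)$. By Stone--Weierstrass,
$\Pi_n^{(k)}\to\sigma^{\otimes k}$ on $X^k$. The limit gives full mass to the
open set $\C^k$, so the convergence holds against all bounded continuous
functions on $\C^k$. This proves (a). \qed

\begin{rem}
The same proof gives (a) and $F_n\to\gamma$ when $\beta$ depends on $n$,
provided that $n\beta\to\infty$.
\end{rem}

\section{The density on the droplet. The obstacle problem}\label{sec-density}

\subsection{The density}
This section does not use \eqref{eq-growth}. As in \cite{HM}, we write
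$\Delta=\partial\bar\partial$ and $\diff A=\pi^{-1}\diff\vol_2$. The function
$u$ of Subsection \ref{sub-support} equals $Q-\widehat Q$ on $\C$, where
\[
\widehat Q(z)=\int\log|z-w|^2\,\diff\sigma(w)+\gamma-\sigma(Q).
\]
This function is subharmonic, and $\Delta\widehat Q\,\diff A=\diff\sigma$ as
distributions.

Let $D(a,r)$ denote the closed disk with center $a$ and radius $r$. We use the
differentiation theorem for measures \cite[Section 1.6]{EG} in the following
form: if $\tau_1,\tau_2$ are mutually singular finite positive measures in the
plane, then $\tau_2(D(a,r))/\tau_1(D(a,r))\to0$ as $r\to0$, for $\tau_1$-a.e.\
$a$.

\begin{thm}\label{thm-density}
Suppose that $Q$ is finite and continuous on an open set $\Omega\supset S$, and
that $\Delta Q\in L^1_{\rm loc}(\Omega)$. Let
$S^*=\{z\in\Omega:\widehat Q(z)=Q(z)\}$. Then $\widehat Q\le Q$ on $\Omega$,
$S\subset S^*$, and
\[
\diff\sigma=1_{S^*}\Delta Q\,\diff A=1_S\,\Delta Q\,\diff A .
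\]
\end{thm}

\begin{proof}
Take for $\tau$ in \eqref{eq-variation} the normalized area on a small disk
about $a\in\Omega$. Then $\widehat Q(a)\le\tau(\widehat Q)\le\tau(Q)$, and
shrinking the disk gives $u(a)\ge0$. By \eqref{eq-onS}, $u=0$ on $S$. Since
$\widehat Q$ is harmonic off $S$, the function $u$ is finite on $\Omega$.

Put $\diff\omega=\Delta Q\,\diff A-\diff\sigma$, and let $M(z,r)$ be the mean of
$u$ over the boundary of a disk $D(z,r)\subset\Omega$. Jensen's formula reads
\begin{equation}\label{eq-jensen}
M(z,r)-u(z)=2\int_0^r\omega(D(z,s))\,\frac{\diff s}s .
\end{equation}
It holds at every $z\in\Omega$, with the integral improper at $0$, because
$M(z,s)\to u(z)$ as $s\to0$ by continuity of $Q$ and subharmonicity of
$\widehat Q$.

\emph{The measure $\sigma$ is absolutely continuous.} If not, apply the
differentiation theorem to its singular part and to $|\Delta Q|\diff A$ near
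$S$. This yields a point $a\in S$ with $\omega(D(a,s))<0$ for all small $s$.
Then \eqref{eq-jensen} gives $M(a,r)<0$ for small $r$, contrary to $u\ge0$. So
$\diff\omega=h\,\diff A$ with $h\in L^1_{\rm loc}(\Omega)$.

\emph{The function $h$ vanishes a.e.\ on $S^*$.} Let $a\in S^*$ be a Lebesgue
point of $h$ and a density point of $S^*$. By \eqref{eq-jensen},
$M(a,r)=(h(a)+o(1))r^2$ as $r\to0$. Hence $h(a)\ge0$, and
\begin{equation}\label{eq-r4}
\int_{D(a,r)}u\,\diff A=\big(\tfrac12h(a)+o(1)\big)r^4 .
\end{equation}
Let $h^-=\max\{-h,0\}$. For $z\in D(a,r)$, averaging \eqref{eq-jensen} over the
circles that fill $D(z,r)\subset D(a,2r)$ gives
\[
u(z)\le\frac1{r^2}\int_{D(a,2r)}u\,\diff A
+2\int_0^r\int_{D(z,s)}h^-\diff A\,\frac{\diff s}s .
\]
The first term is $O(r^2)$ by \eqref{eq-r4}. Integrate in $z$ over
$D(a,r)\setminus S^*$, a set of area $o(r^2)$. Since $u=0$ on $S^*$, Fubini's
theorem gives
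\[
\int_{D(a,r)}u\,\diff A\le o(r^4)+r^2\int_{D(a,2r)}h^-\diff A=o(r^4),
\]
the last step because $h^-\le|h-h(a)|$. By \eqref{eq-r4}, $h(a)=0$.

Thus $\diff\sigma=\Delta Q\,\diff A$ on $S^*$. As $\sigma$ is carried by
$S\subset S^*$, both formulas follow.
\end{proof}

\subsection{The obstacle problem and shallow points}
Following \cite{HM}, call a point of $S^*$ \emph{shallow} if
$\int_{S^*\cap D}|\Delta Q|\diff A=0$ for some disk $D$ centered at it.

\begin{cor}\label{cor-obstacle}
Suppose that $Q:\C\to\R$ is continuous and belongs to $W^{2,p}_{\rm loc}$ for
some $p>1$, and take $\Omega=\C$. Then $\widehat Q$ is the largest subharmonic
function $v\le Q$ with $v(z)\le\log|z|^2+O(1)$ at infinity. The droplet $S$
consists of the points of the coincidence set $S^*$ that are not shallow.
\end{cor}

\begin{proof}
By Theorem \ref{thm-density}, $\int_{S^*\cap D}|\Delta Q|\diff A=\sigma(D)$,
which proves the second assertion. The same theorem shows that $\widehat Q$ is
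one of the functions $v$, and that $\sigma$ has a density in $L^p$. The
logarithm is locally in the dual space, so $\widehat Q$ is continuous. For any
$v$ as in the statement, $v-\widehat Q$ is therefore upper semicontinuous on
$\C$. It is subharmonic off $S$, bounded above near $\infty$, and nonpositive on
$S$. The singularity at $\infty$ is removable, and the maximum principle on
$X\setminus S$ gives $v\le\widehat Q$.
\end{proof}

\begin{rem}
In \cite[Section 4]{HM}, the formula for $\sigma$ is derived for
$Q\in W^{2,p}_{\rm loc}$, $1<p<\infty$, from the $W^{2,p}$ regularity of
solutions of the obstacle problem. Here the order is reversed: that regularity
of $\widehat Q$ follows from the formula and the Calder\'on--Zygmund inequality.
\end{rem}

\end{document}
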